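# Balls are never isodiametric in groups of step two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigot proved that every non-abelian Carnot group carries some homogeneous distance whose balls do not maximize volume among sets of the same diameter. We prove that in step two this holds for every homogeneous distance, with a gap that depends only on the homogeneous dimension. No regularity, convexity or geodesic assumption is made. The theorem also covers non-stratified groups with two layers, so it proves a conjecture of Julia and Merlo for all such groups, including the parabolic plane. We show by examples that the gap must tend to zero as the dimension grows. In arbitrary step, we prove that balls fail to be isodiametric for an open dense set of homogeneous distances.

## 1. Introduction

Let $G$ be a graded nilpotent group with non-zero first layer, dilations $\delta_\lambda$ and homogeneous dimension $Q$. A *homogeneous distance* is a left-invariant distance $d$ that induces the topology of $G$ and satisfies $d(\delta_\lambda x,\delta_\lambda y)=\lambda d(x,y)$. We call $N(x)=d(0,x)$ its norm.

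The closed balls $B(x,r)$ are compact and have diameter $2r$. Normalize the Haar measure $\mu$ by $\mu(B(x,r))=r^Q$. The *isodiametric constant* is
$$
C_d=\sup\left\{\frac{\mu(A)}{(\operatorname{diam}A/2)^Q}: A\text{ compact},\ \operatorname{diam}A>0\right\}\ge 1 .
$$
Balls are isodiametric exactly when $C_d=1$.

For non-abelian Carnot groups, Rigot [R, Proposition 2.3 and Theorem 4.2] proved
$$
\mathcal S^Q_d=C_d\,\mathcal H^Q_d,\qquad \sigma_Q(G,d)=1/C_d. \tag{1}
$$
Here $\mathcal H^Q_d$ and $\mathcal S^Q_d$ are the Hausdorff and spherical Hausdorff measures. The constant $\sigma_Q$ is the least $\sigma$ such that every set of finite $\mathcal H^Q_d$-measure with lower density greater than $\sigma$ almost everywhere is rectifiable.

### Previous results

Rigot [R, Theorems 3.4–3.6] proved $C_d>1$ for the following distances:

- the box distances $d_\infty$ on non-abelian Carnot groups;
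- the gauge distance on $H$-type groups;
- Carnot–Carathéodory distances that have a minimizing curve with no minimizing extension.

Ghezzi and Jean [GJ, Proposition 3.12] verified the last condition under an assumption on abnormal minimizers. Hakavuori and Le Donne [HL, Proposition 6.1] verified it in every non-abelian sub-Finsler Carnot group with a strictly convex norm. Leonardi, Rigot and Vittone [LRV] studied the isodiametric sets of the sub-Riemannian Heisenberg groups $\mathbb H^n$.

Julia and Merlo [JM, §1 and §4] conjectured that balls are not isodiametric for any homogeneous distance, unless the group is a normed vector space. They noted that no proof was known even for the parabolic plane, where they treated five explicit norms by a method of Metelichenko. They also identified an obstacle. Rigot's method enlarges the ball without increasing its diameter, and this is impossible for norms such as $|z|+|t|^{1/2}$.

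The conjecture cannot be deduced from a general principle that Hausdorff density one implies rectifiability. Bate [B] constructed a purely $2$-unrectifiable metric space in which $\mathcal H^2(B(x,r))=(2r)^2$ for all $x$ and $r$.

### New results

A *two-layer group* is a product $G=V\times T$ of non-zero finite-dimensional real vector spaces, with
$$
(z,t)(z',t')=\bigl(z+z',\,t+t'+\tfrac12[z,z']\bigr),\qquad \delta_\lambda(z,t)=(\lambda z,\lambda^2t).
$$
Here $[\cdot,\cdot]:V\times V\to T$ is any skew-symmetric bilinear map, and $Q=\dim V+2\dim T$. Every Carnot group of step two has this form. So do the parabolic spaces, for which the bracket is zero.

**Theorem 1.** *For every $Q\ge3$ there is $c(Q)>1$ such that $C_d\ge c(Q)$ for every homogeneous distance $d$ on every two-layer group of homogeneous dimension $Q$.*

By (1), on a Carnot group of step two the measures $\mathcal H_d^Q$ and $\mathcal S_d^Q$ never coincide, and $\sup_d\sigma_Q(G,d)<1$.

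The dependence on $Q$ cannot be removed.

**Theorem 2.** *If $G$ is a two-layer group with $\dim T=1$, then*
$$
\sup_d\frac1{C_d}\ \ge\ 1-\frac1{Q(Q-1)} .
$$
*In particular,*
$$
1-\frac1{(2n+1)(2n+2)}\ \le\ \sup_d\sigma_{2n+2}(\mathbb H^n,d)\ <\ 1 .
$$

For comparison, the lower bounds in [R, §4.2] are $\sigma_{2n+2}>1/2$ for all $n$, and at best about $0.82$, attained for $n=1$. Theorem 2 gives $11/12$ for $n=1$ and a bound that tends to $1$ as $n\to\infty$.

In higher step we replace Rigot's "some distance" by "an open dense set of distances".

**Theorem 3.** *Let $G$ be a non-abelian Carnot group of any step.*

*(a) Let $d$ be a homogeneous distance whose norm is locally Lipschitz on $G\setminus\{0\}$ in exponential coordinates. Let $d'$ be any homogeneous distance, or $0$. Then $C_{d+d'}>1$.*

*(b) The homogeneous distances with $C_d>1$ form an open dense set for the metric $\sup_{x\ne y}|\log(d(x,y)/d'(x,y))|$.*

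We do not settle the conjecture for arbitrary distances in step three or higher.

### Outline of the proof of Theorem 1

Section 2 studies nested pairs of points that lie almost on a common geodesic. Along a subsequence, their distance exceeds their horizontal distance by a bounded amount, and a small vertical move of an endpoint increases their distance by a definite amount.

Section 3 assumes $C_d=1$ and compares the volume growth of "half-spaces" $\{u:d(u,x)-d(u,y)\ge\theta\}$. Section 4 chooses a half-space of almost minimal growth exponent. It then combines the two preceding sections to lower that exponent by one, which is a contradiction.

Some ingredients have familiar sources. The function $F$ in Section 2 is a two-sided Busemann function. Correcting an endpoint by a cheap commutator is a standard sub-Riemannian device, used for instance in [HL]. Lemma 5 is a quantitative form of [R, Lemma 3.2], modelled on the Hall-type exchange condition satisfied by a maximum clique in a graph.

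## 2. Almost geodesic chains

In Sections 2–4, $G$ is a two-layer group with a homogeneous distance $d$. We write $x=(z(x),t(x))$. The subgroup $\{0\}\times T$ is central. For $\tau\in T$ we write $x+\tau=x\cdot(0,\tau)$ and $N(\tau)=N(0,\tau)$.

Put $|z|=N(z,0)$. Since $\delta_{1/k}((z,t)^k)=(z,t/k)$, we have $N(z,t/k)\le N(z,t)$. Letting $k\to\infty$ gives
$$
N(z,t)\ge|z|.
$$
It follows that $|\cdot|$ is a norm on $V$. This observation is recorded in [JM, §2].

For a pair $P=(x,y)$ of points and $s>0$, define
$$
\begin{aligned}
e(P)&=d(x,y)-|z(y)-z(x)|\ \ge 0,\\
F_P(\tau)&=d(x,y+\tau)-d(x,y),\\
S_s(P)&=\max_{N(\tau)\le s}F_P(\tau).
\end{aligned}
$$
We call $e(P)$ the *excess* of $P$. It is symmetric in $x$ and $y$. We have
$$
F_P\ge-e(P),\qquad |F_P(\tau)-F_P(\tau')|\le N(\tau-\tau'),\qquad 0\le S_s(P)\le s. \tag{2}
$$

For a second pair $P'=(x',y')$, put
$$
\Delta(P,P')=d(x',x)+d(x,y)+d(y,y')-d(x',y')\ \ge0 .
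$$
This measures how far $x',x,y,y'$ are from lying in that order on a geodesic. The triangle inequalities for $d$ and $|\cdot|$ give
$$
\Delta(P,P'')\le\Delta(P,P')+\Delta(P',P''), \tag{3}
$$
$$
e(P')\ge e(x',x)+e(P)+e(y,y')-\Delta(P,P'), \tag{4}
$$
$$
F_{P'}\le F_P+\Delta(P,P'). \tag{5}
$$
For (5), go from $x'$ to $y'+\tau$ through $x$ and $y+\tau$, and use $d(y+\tau,y'+\tau)=d(y,y')$.

A *chain* is a sequence of pairs $(P_k)$ with $\sum_k\Delta(P_k,P_{k+1})<\infty$. By (3), every subsequence of a chain is a chain.

**Proposition 4.** *Let $s>0$, and let $(P_k)$ be a chain with $\inf_k e(P_k)>0$. Then along some subsequence, $e(P_k)$ is bounded and $S_s(P_k)$ is bounded below by a positive constant.*

**Proof.** Write
$$
P_k=(x_k,y_k),\qquad \ell_k=d(x_k,y_k),\qquad F_k=F_{P_k},
$$
$$
a_k=y_k^{-1}y_{k+1},\qquad \varepsilon_k=\sum_{i\ge k}\Delta(P_i,P_{i+1}).
$$
By (5), $F_l\le F_k+\varepsilon_k$ for $l\ge k$. Also $|F_k(\tau)|\le N(\tau)$. Hence $F_k$ converges pointwise to a function $F$, and
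$$
F\le F_k+\varepsilon_k,\qquad F(0)=0,\qquad |F(\tau)-F(\tau')|\le N(\tau-\tau'). \tag{6}
$$

Define the linear subspaces
$$
W=\{w\in T:\ F(\tau+bw)=F(\tau)\text{ for all }\tau\in T,\ b\in\mathbb R\},
$$
$$
Z=\{z\in V:\ [z,V]\subset W\}.
$$
The function $F$ descends to a continuous function on $T/W$. The bracket descends to a bilinear map $V/Z\times V/Z\to T/W$. Fix a norm on $T/W$ and let $\|\cdot\|_W$ be its pullback to $T$.

Passing to a subsequence does not change $F$, $W$ or $Z$. Whenever we do so, $a_k$ and $\varepsilon_k$ refer to the new chain.

**Step 0: a replacement principle.** Suppose that for infinitely many $j$ there are $l=l(j)>j$ and $\omega_j\in T$ such that, as $j\to\infty$,
$$
N\bigl((a_j\cdots a_{l-1})+\omega_j\bigr)\le\sum_{i=j}^{l-1}N(a_i)+o(1),\qquad \omega_j\to\omega\ \text{ in }T/W. \tag{7}
$$
We then call $\omega$ *attainable*. We claim that $F(\tau+\omega)\le F(\tau)$ for all $\tau$.

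Summing the definitions of $\Delta(P_i,P_{i+1})$ for $j\le i<l$ gives
$$
\ell_l\ge d(x_l,x_j)+\ell_j+\sum_{i=j}^{l-1}N(a_i)-(\varepsilon_j-\varepsilon_l).
$$
On the other hand,
$$
d(x_l,y_l+\tau+\omega_j)\le d(x_l,x_j)+d(x_j,y_j+\tau)+N\bigl((a_j\cdots a_{l-1})+\omega_j\bigr).
$$
Subtracting and using (6) and (7), we get
$$
F(\tau+\omega_j)\le F_l(\tau+\omega_j)+\varepsilon_l\le F_j(\tau)+\varepsilon_j+o(1).
$$
The claim follows by letting $j\to\infty$. Consequently,
$$
\text{if }b\omega\text{ is attainable for every real }b\ne0,\text{ then }\omega\in W. \tag{8}
$$

**Step 1: $z(y_k)$ is bounded in $V/Z$.** Suppose not. By the definition of $Z$ and finite dimensionality, there is $Y\in V$ such that $\|[Y,z(y_k)]\|_W$ is unbounded. For each $j\ge1$ choose $l>j$ so that $a=y_j^{-1}y_l$ satisfies
$$
M_j:=\|[Y,z(a)]\|_W\ge j.
$$
Along a sequence of indices $j$, the vectors $[Y,z(a)]/M_j$ converge in $T/W$ to some $\omega$ with $\|\omega\|_W=1$.

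For $b\in\mathbb R$, put $g=(bY/M_j,0)$. Then
$$
gag^{-1}=a+b[Y,z(a)]/M_j,\qquad N(gag^{-1})\le\sum_{i=j}^{l-1}N(a_i)+2|b||Y|/M_j .
$$
Thus $b\omega$ is attainable for every $b$, contradicting (8).

Pass to a subsequence along which $z(y_k)$ converges in $V/Z$. For this subsequence and all further ones,
$$
[z(y_k),z(y_l)]\to0\quad\text{and}\quad[z(a_k),z(a_l)]\to0\quad\text{in }T/W,\text{ as }k,l\to\infty. \tag{9}
$$

**Step 2: $t(y_k)$ is bounded in $T/W$.** Suppose not. Pass to a subsequence such that
$$
M_k:=\|t(y_{k+1})\|_W\ge k\,(1+\|t(y_k)\|_W)
$$
and $t(y_{k+1})/M_k\to\omega$ in $T/W$, where $\|\omega\|_W=1$. We have
$$
t(a_k)=t(y_{k+1})-t(y_k)-\tfrac12[z(y_k),z(y_{k+1})].
$$
So by (9),
$$
M_k\to\infty,\qquad t(a_k)/M_k\to\omega\ \text{ in }T/W. \tag{10}
$$
Fix $b>0$. We show that both $-b\omega$ and $b\omega$ are attainable, which contradicts (8).

For large $j$, choose $\lambda\in(0,1)$ with $2\lambda(1-\lambda)M_j=b$. The element
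$$
\delta_\lambda(a_j)\,\delta_{1-\lambda}(a_j)=a_j-2\lambda(1-\lambda)\,t(a_j)
$$
has norm at most $N(a_j)$. By (10), $-b\omega$ is attainable.

For the opposite sign, put $l=j+\dim G+2$. The vectors
$$
(z(a_i),t(a_i),N(a_i))\in V\times T\times\mathbb R,\qquad j\le i<l,
$$
are linearly dependent. Choose real numbers $c_i$ with $\max_i|c_i|=1$ and
$$
\sum_i c_i z(a_i)=0,\qquad\sum_i c_i t(a_i)=0,\qquad\sum_i c_iN(a_i)=0 .
$$
Define $\theta>0$ by $\theta^2\sum_i c_i^2M_i=b$. Then $\theta\to0$ as $j\to\infty$, so $\lambda_i=1+\theta c_i$ lies in $(0,2)$ for large $j$.

The product $\delta_{\lambda_j}(a_j)\cdots\delta_{\lambda_{l-1}}(a_{l-1})$ has norm at most $\sum_i\lambda_iN(a_i)=\sum_iN(a_i)$. By the group law and the choice of the $c_i$, it equals $(a_j\cdots a_{l-1})+\omega_j$, where
$$
\omega_j=\theta^2\sum_i c_i^2\,t(a_i)+\frac12\sum_{i<i'}(\lambda_i\lambda_{i'}-1)[z(a_i),z(a_{i'})].
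$$
In $T/W$, the first term tends to $b\omega$ by (10), and the second tends to $0$ by (9). Hence $b\omega$ is attainable, and Step 2 is proved.

**Step 3: conclusion.** The reversed pairs $(y_k,x_k)$ also form a chain. Its limit function is $\tau\mapsto F(-\tau)$, so it has the same $W$ and $Z$. By Steps 1 and 2, after passing to a further subsequence, $z(x_k)$ is bounded in $V/Z$ and $t(x_k)$ is bounded in $T/W$.

Write $x_k^{-1}y_k=(z_k,t_k)$. Then
$$
t_k=t(y_k)-t(x_k)-\tfrac12[z(x_k),z(y_k)]
$$
is bounded in $T/W$. So $t_k=t_k'+w_k$, with $w_k\in W$ and $t_k'$ bounded in $T$. By (6),
$$
-e(P_k)=F_k(-t_k)\ge F(-t_k')-\varepsilon_k\ge-N(t_k')-\varepsilon_k .
$$
Thus $e(P_k)$ is bounded.

Next fix $\lambda>1$ so close to $1$ that $\tau_k=(\lambda^2-1)t_k'$ satisfies $N(\tau_k)\le s$ for all $k$. Put $t_k''=t_k'+\lambda^{-2}w_k$. Then
$$
t_k+\tau_k=\lambda^2t_k'',\qquad t_k''-t_k\in W.
$$
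By (6), $N(z_k,t_k'')=\ell_k+F_k(t_k''-t_k)\ge\ell_k-\varepsilon_k$. Using the identity $(\lambda z,t)=(z,t)\cdot((\lambda-1)z,0)$, we obtain
$$
\begin{aligned}
N(z_k,t_k+\tau_k)&\ge N(\lambda z_k,\lambda^2t_k'')-(\lambda-1)|z_k|\\
&\ge\lambda(\ell_k-\varepsilon_k)-(\lambda-1)|z_k|.
\end{aligned}
$$
Therefore
$$
S_s(P_k)\ge F_k(\tau_k)\ge(\lambda-1)e(P_k)-\lambda\varepsilon_k.
$$
The right side is bounded below by a positive constant for large $k$. ∎

## 3. Volume comparisons when balls are isodiametric

Throughout this section, assume $C_d=1$. Thus $\mu(A)\le\rho^Q$ for every Borel set $A$ of diameter at most $2\rho$.

Call $v$ an *$x$-antipode* of $u$ if $d(x,u)=d(x,v)=\frac12d(u,v)$.

**Lemma 5.** *Let $U$ and $U^*$ be disjoint closed sets. Suppose that every $x$-antipode of a point of $U$ lies in $U^*$. Then for all $r>0$,*
$$
\mu(U\cap B(x,r))\le\mu(U^*\cap B(x,r)).
$$

**Proof.** Write $B_\rho=B(x,\rho)$. Let $O\supset U^*$ be open and disjoint from $U$. The continuous function
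$$
2\max\{d(x,u),d(x,v)\}-d(u,v)
$$
is non-negative and vanishes only on $x$-antipodal pairs. On the compact set $(U\cap B_r)\times(B_r\setminus O)$ it is therefore at least $2\kappa_0$, for some $\kappa_0>0$.

Let $\kappa=r/M\le\kappa_0$, with $M$ a large integer. For $\rho\in\{\kappa,2\kappa,\dots,r-\kappa\}$, put
$$
A=B_{\rho-\kappa}\cup(B_\rho\setminus O)\cup(U\cap B_{\rho+\kappa}).
$$
We check that $\operatorname{diam}A\le2\rho$. It suffices to consider $u\in U\cap B_{\rho+\kappa}$ and $v\in A$. If $v\in B_{\rho-\kappa}$, the triangle inequality gives $d(u,v)\le 2\rho$. Otherwise $v\in B_{\rho+\kappa}\setminus O$, so
$$
d(u,v)\le2(\rho+\kappa)-2\kappa_0\le2\rho.
$$

Hence $\mu(A)\le\mu(B_\rho)$, which gives
$$
\mu\bigl(U\cap(B_{\rho+\kappa}\setminus B_\rho)\bigr)\le\mu\bigl(O\cap(B_\rho\setminus B_{\rho-\kappa})\bigr).
$$
Summing over $\rho$ yields $\mu(U\cap B_r)\le\kappa^Q+\mu(O\cap B_r)$. Let $M\to\infty$, and then let $O$ decrease to $U^*$. ∎

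Define the *growth exponent* of a Borel set $E$ by
$$
\beta(E)=\limsup_{r\to\infty}\frac{\log\mu(E\cap B(x,r))}{\log r}.
$$
It does not depend on $x$. It equals $-\infty$ if $\mu(E)=0$, and lies in $[0,Q]$ otherwise. It satisfies $\beta(E\cup E')=\max\{\beta(E),\beta(E')\}$.

For $\theta>0$, define the closed set
$$
H(x,y,\theta)=\{u:\ d(u,x)-d(u,y)\ge\theta\}.
$$

**Lemma 6.**

*(a) $\beta(H(x,y,\theta))=\beta(H(y,x,\theta))$.*

*(b) For $i=0,1$, let $U_i=H(x,y_i,\theta_i)$ and $U_i^*=H(y_i,x,\theta_i)$. Suppose that*
$$
U_0\cap U_1=\emptyset,\qquad (U_0\cup U_1)\cap(U_0^*\cup U_1^*)=\emptyset .
$$
*Then*
$$
\beta(U_0^*\cap U_1^*)\le\beta(U_0\cup U_1)-1 .
$$

**Proof.** Let $u\in H(x,y,\theta)$, let $v$ be an $x$-antipode of $u$, and put $\rho=d(x,u)$. Then
$$
d(v,y)\ge d(u,v)-d(u,y)\ge2\rho-(\rho-\theta)=d(v,x)+\theta .
$$
So $v\in H(y,x,\theta)$. In the same way, every $y$-antipode of a point of $H(y,x,\theta)$ lies in $H(x,y,\theta)$.

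Write $E(r)=\mu(E\cap B(x,r))$. Let $U=H(x,y,\theta)$, $U^*=H(y,x,\theta)$ and $L>d(x,y)$. Applying Lemma 5 once with centre $x$ and once with centre $y$ gives
$$
U(r)\le U^*(r)\le\mu(U^*\cap B(y,r+L))\le\mu(U\cap B(y,r+L))\le U(r+2L). \tag{11}
$$
This proves (a).

For (b), put $J=U_0\cup U_1$ and $I=U_0^*\cap U_1^*$, and take $L>\max_i d(x,y_i)$. Apply Lemma 5 with centre $x$ to the sets $J$ and $U_0^*\cup U_1^*$. Together with (11) and $U_0\cap U_1=\emptyset$, this gives
$$
J(r)\le U_0^*(r)+U_1^*(r)-I(r)\le J(r+2L)-I(r).
$$
Sum this inequality over the radii $r+2Lj$, for $0\le j<\lfloor r/(2L)\rfloor$. Since $I(\cdot)$ is non-decreasing, we get
$$
\lfloor r/(2L)\rfloor\, I(r)\le J(2r).
$$
This proves (b). ∎

## 4. Proof of Theorem 1

### 4.1. The strict inequality $C_d>1$

Suppose that $C_d=1$. For $P=(x,y)$ and $0<\eta<e(P)$, put
$$
\begin{aligned}
U(P,\eta)&=H(x,y,d(x,y)-\eta)=\{u:\Delta(P,(x,u))\le\eta\},\\
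U^*(P,\eta)&=H(y,x,d(x,y)-\eta)=\{v:\Delta(P,(v,y))\le\eta\}.
\end{aligned}
$$
These two sets are disjoint, because $\eta<e(P)\le d(x,y)$. The first contains $B(y,\eta/2)$, so it has positive measure.

Pairs with positive excess exist because $T\ne\{0\}$. Hence
$$
\beta_0=\inf\{\beta(U(P,\eta)):\ P\text{ a pair},\ 0<\eta<e(P)\}
$$
lies in $[0,Q]$. Choose $P_0=(x_0,y_0)$ and $s>0$ with
$$
2s<e(P_0),\qquad\beta(U(P_0,2s))<\beta_0+1. \tag{12}
$$

**Claim.** *There are a pair $P_1$ and numbers $\varepsilon,c>0$, with $\Delta(P_0,P_1)+\varepsilon\le s$, such that $e$ is bounded and $S_s\ge c$ on the family*
$$
\mathcal C=\{P:\Delta(P_1,P)<\varepsilon\}.
$$

Suppose the claim is false. Starting from $R_0=P_0$, we choose pairs $R_k$ inductively so that $\Delta(R_k,R_{k+1})<2^{-k-1}s$ and
$$
e(R_{k+1})>k+1\quad\text{or}\quad S_s(R_{k+1})<\frac1{k+1}.
$$
This is possible at each stage, because (3) gives $\Delta(P_0,R_k)+2^{-k-1}s\le s$. The sequence $(R_k)$ is a chain, and $e(R_k)\ge e(P_0)-s>s$ by (4). This contradicts Proposition 4, and the claim is proved.

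Every $P\in\mathcal C$ satisfies $\Delta(P_0,P)<s$, and hence $e(P)>s$. Also $c\le s$, by (2). Let $E=\sup_{\mathcal C}e$. Choose $P=(x,y)\in\mathcal C$, and then $\eta$, such that
$$
e(P)>E-\frac c8,\qquad 0<\eta\le\frac c8,\qquad\Delta(P_1,P)+\eta<\varepsilon .
$$
Put $\ell=d(x,y)$, $U_0=U(P,\eta)$ and $U_0^*=U^*(P,\eta)$.

Choose a finite $c/4$-net $y_1,\dots,y_M$ in the compact set $\{y+\tau:N(\tau)\le s\}$. For $1\le i\le M$, put
$$
U_i=H(x,y_i,\ell+c/2),\qquad U_i^*=H(y_i,x,\ell+c/2).
$$
These sets have the following three properties.

**(i) $U_0\cap U_i=\emptyset$ for $i\ge1$.** Let $u\in U_0$. By (3), $(x,u)\in\mathcal C$. So (4) gives $e(P)+e(y,u)-\eta\le E$, and hence $e(y,u)<c/4$. By (2), $d(u,y_i)\ge d(u,y)-c/4$. Therefore
$$
d(u,x)-d(u,y_i)\le\ell+c/4,
$$
and $u\notin U_i$.

**(ii) $U_0^*\subset U_1^*\cup\dots\cup U_M^*$.** Let $v\in U_0^*$. By (3), $(v,y)\in\mathcal C$, so $S_s(v,y)\ge c$. Hence some point $y_i$ of the net satisfies $d(v,y_i)\ge d(v,y)+3c/4$. It follows that
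$$
d(v,y_i)-d(v,x)\ge\ell-\eta+3c/4\ge\ell+c/2 ,
$$
so $v\in U_i^*$.

**(iii) For $i\ge1$,**
$$
U_0\cup U_i\subset U(P,s)\subset U(P_0,2s),\qquad U_0^*\cup U_i^*\subset U^*(P,s).
$$
The inclusions into $U(P,s)$ and $U^*(P,s)$ follow from $\eta\le s$ and $d(y,y_i)\le s$. For the remaining inclusion, let $u\in U(P,s)$. The triangle inequality and (3) give
$$
\Delta(P_0,(x_0,u))\le\Delta(P_0,(x,u))\le\Delta(P_0,P)+\Delta(P,(x,u))\le2s .
$$

Since $U(P,s)$ and $U^*(P,s)$ are disjoint, (i) and (iii) allow us to apply Lemma 6(b) to $U_0$ and $U_i$. With (12), this gives
$$
\beta(U_0^*\cap U_i^*)\le\beta(U(P_0,2s))-1<\beta_0\qquad(1\le i\le M).
$$
By (ii), $\beta(U_0^*)<\beta_0$. But $0<\eta<e(P)$, so Lemma 6(a) and the definition of $\beta_0$ give
$$
\beta(U_0^*)=\beta(U_0)\ge\beta_0.
$$
This contradiction proves $C_d>1$.

### 4.2. The uniform gap

Suppose there are two-layer groups $G_k$ of homogeneous dimension $Q$, with homogeneous distances $d_k$ and norms $N_k$, such that $C_{d_k}\to1$. After passing to a subsequence, we may take $V=\mathbb R^p$ and $T=\mathbb R^q$ for all $k$. Let $\|\cdot\|$ denote the Euclidean norm.

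By John's ellipsoid theorem, we can choose linear coordinates in each layer so that:

- $\|z\|\le N_k(z,0)\le\sqrt p\,\|z\|$;
- the convex hull of $\{t:N_k(0,t)\le1\}$ contains the Euclidean unit ball and lies in the Euclidean ball of radius $\sqrt q$.

By Carathéodory's theorem, each point of this convex hull is a convex combination of $q+1$ points of norm at most $1$. Its norm is therefore at most $q+1$. By homogeneity,
$$
q^{-1/4}\|t\|^{1/2}\le N_k(0,t)\le(q+1)\|t\|^{1/2}.
$$
We also have
$$
\max\{N_k(z,0),\tfrac12N_k(0,t)\}\le N_k(z,t)\le N_k(z,0)+N_k(0,t).
$$
So $N_k(z,t)$ is comparable to $\|z\|+\|t\|^{1/2}$, uniformly in $k$.

The element $(0,[z,z']_k)$ is the group commutator of $(z,0)$ and $(z',0)$. Its norm is thus at most $2N_k(z,0)+2N_k(z',0)$, so the brackets are uniformly bounded. The inequality $|N_k(x)-N_k(y)|\le d_k(x,y)$ now shows that the functions $N_k$ are locally equicontinuous.

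Along a subsequence, the brackets converge and the $N_k$ converge locally uniformly. The limit is a two-layer group with a homogeneous distance $d$. The limiting bracket may be degenerate, which §4.1 allows.

Let $\mathcal L$ be Lebesgue measure, which is a Haar measure for all these groups. By §4.1 there is a compact set $A$ with
$$
\operatorname{diam}_dA<2,\qquad \mathcal L(A)>\mathcal L(B_d(0,1)).
$$
Since $d_k\to d$ uniformly on $A\times A$, we have $\operatorname{diam}_{d_k}A<2$ for large $k$. By homogeneity, $N_k/N\to1$ uniformly away from $0$, so $\mathcal L(B_{d_k}(0,1))\to\mathcal L(B_d(0,1))$. Hence
$$
\liminf_kC_{d_k}\ge\frac{\mathcal L(A)}{\mathcal L(B_d(0,1))}>1,
$$
a contradiction. Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

Identify $V$ with Euclidean $\mathbb R^m$, and identify $T$ with $\mathbb R$ so that $|[z,w]|\le\|z\|\|w\|$. Then $Q=m+2$. Let
$$
\varphi(u)=1+2u-u^2=2-(1-u)^2.
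$$
This function is increasing on $[0,1]$. For $K>0$, put
$$
f(z)=1+K\varphi(\|z\|),\qquad D=\{(z,t):\|z\|\le1,\ |t|\le f(z)\}.
$$

We first show that $D$ is the unit ball of a homogeneous distance. Let $\lambda,\lambda'>0$ with $\lambda+\lambda'=1$, and let $\|z\|,\|w\|\le1$. Put $a=\lambda\|z\|$ and $b=\lambda'\|w\|$. By symmetry, assume $a\ge b$. Then $b\le\min\{\lambda,\lambda'\}$, and expanding both sides shows that
$$
\varphi(a-b)-\lambda^2\varphi(\|z\|)-\lambda'^2\varphi(\|w\|)=2(\lambda-b)(\lambda'-b)+2(a-b)(\lambda'+b)\ge0 .
$$
Since $a-b\le\|\lambda z+\lambda'w\|\le1$, we get
$$
f(\lambda z+\lambda'w)\ge\lambda^2f(z)+\lambda'^2f(w)+2\lambda\lambda' .
$$
The last term dominates the bracket term $\frac12\lambda\lambda'|[z,w]|$. Therefore
$$
\delta_\lambda D\cdot\delta_{\lambda'}D\subset D.
$$
In particular, $\delta_\lambda D\subset D$ for $0<\lambda<1$. The set $D$ is also a compact neighbourhood of $0$, and $D=D^{-1}$. It follows that $N(x)=\inf\{r>0:x\in\delta_rD\}$ is the norm of a homogeneous distance $d$ with closed unit ball $D$.

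Let $\alpha_m$ be the volume of the Euclidean unit ball in $\mathbb R^m$, and let $A$ be a compact set with $\operatorname{diam}_dA\le2$. The projection of $A$ to $V$ has Euclidean diameter at most $2$. By the Euclidean isodiametric inequality, its volume is at most $\alpha_m$. Each vertical fibre of $A$ has length at most $4f(0)=4(1+K)$. So
$$
\mathcal L(A)\le4(1+K)\alpha_m .
$$
This projection-and-fibre estimate is the one used in [R, §4.2].

The mean of $(1-\|z\|)^2$ over the Euclidean unit ball is $2/((m+1)(m+2))$. Hence
$$
\mathcal L(D)=2\alpha_m\left(1+2K\Bigl(1-\frac1{Q(Q-1)}\Bigr)\right).
$$
Consequently,
$$
\frac1{C_d}\ge\frac{1+2K\bigl(1-\frac1{Q(Q-1)}\bigr)}{2(1+K)} .
$$
Letting $K\to\infty$ proves the first assertion. The statement about $\mathbb H^n$ follows from (1) and Theorem 1. ∎

## 6. Proof of Theorem 3

We use the following result [R, Lemma 3.2]. If a compact set $E$ is isodiametric, then for each $x\in\partial E$ there is $y\in E$ with $d(x,y)=\operatorname{diam}E$.

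**(a)** Let $N$ and $N'$ be the norms of $d$ and $d'$, and put $M=N+N'$. Suppose that the balls of $d+d'$ are isodiametric.

Given $m\ne0$, apply Rigot's lemma to the boundary point $m^{-1}$ of the ball $\{M\le M(m)\}$. It gives $a\in G$ with $M(a)\le M(m)$ and $M(ma)=2M(m)$. Hence $M(ma)=M(m)+M(a)$. Both $N$ and $N'$ are subadditive, so
$$
N(ma)=N(m)+N(a).
$$

Let $p\ge2$ be the step of $G$. Take $\xi\ne0$ in the top layer, so that $\xi$ is central. Iterating the previous paragraph from $m_0=\xi$ gives points $m_k=\xi a_1\cdots a_k$ with
$$
M(m_k)=2^kM(\xi),\qquad r_k:=N(m_k)=N(\xi)+\sum_{i=1}^kN(a_i).
$$
Homogeneous norms are equivalent, so $r_k\to\infty$. Moreover,
$$
N(\xi^{-1}m_k)\le r_k-N(\xi).
$$

Put $u_k=\delta_{1/r_k}m_k$, so that $N(u_k)=1$. In exponential coordinates, the last inequality reads
$$
N(u_k-r_k^{-p}\xi)\le1-N(\xi)/r_k .
$$
But $N$ is Lipschitz near its compact unit sphere, so the left side is at least $1-O(r_k^{-p})$. Since $p\ge2$, this is a contradiction for large $k$.

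**(b)** If $\Lambda^{-1}d\le d'\le\Lambda d$, then the definition of the isodiametric constant gives $C_{d'}\ge\Lambda^{-2Q}C_d$. So the condition $C_d>1$ is open.

Every Carnot group carries a box distance $d_\infty$, with norm $\max_jc_j\|x_j\|^{1/j}$ [R, §2.2.1]. This norm is locally Lipschitz away from $0$. Indeed, near a non-zero point, only the layers in which that point is non-zero can realize the maximum.

By (a), $C_{d+\varepsilon d_\infty}>1$ for every homogeneous distance $d$ and every $\varepsilon>0$. Since $d_\infty/d$ is bounded, $d+\varepsilon d_\infty\to d$ as $\varepsilon\to0$. This proves density. ∎
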